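\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\dyes}{\mathcal{D}_{\mathrm{YES}}}
\newcommand{\dno}{\mathcal{D}_{\mathrm{NO}}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\ind}{\operatorname{ind}}

\title{A Short Proof of the Non-Adaptive Lower Bound\\ for Approximating Matching Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algorithms that estimate the maximum matching size of an $n$-vertex graph and choose all their adjacency list queries before seeing any answer. Shah (2026) proved that they need $\widetilde{\Omega}(n^{1.5-1.5\delta})$ queries for an $n^{\delta}$-approximation. That proof analyzes a random multigraph through a multi-stage coupling.

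We give a short proof of this theorem. We write the hard graph into a few randomly chosen positions of the adjacency lists of a complete bipartite graph. The analysis then consists of one union bound and one symmetry argument. The result is slightly stronger: an $\alpha$-approximation needs $\Omega((n/\alpha)^{3/2})$ queries, with no logarithmic loss, even on simple bipartite graphs whose degrees are known in advance. A separate reduction recovers Shah's extension to the tree probe model.
\end{abstract}

\section{Introduction}

The size of a maximum matching is a basic graph parameter, and it can be estimated without reading most of the graph. The fast algorithms for this task explore the graph, using each answer to decide where to look next. This paper is about the cost of giving up that ability.

\subsection{Prior Work}

Parnas and Ron~\cite{PR07} showed that a constant-factor approximation needs $\Omega(n)$ adjacency list queries. Behnezhad~\cite{Beh21} obtained an approximation factor arbitrarily close to $2$ with $\widetilde{O}(n)$ adaptive queries. Super-linear lower bounds for more accurate estimates are due to Behnezhad, Roghani, and Rubinstein~\cite{BRR23,BRR24}.

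Shah~\cite{Sha26} showed that non-adaptive algorithms are much weaker. The main theorem of that paper states that an $n^\delta$-approximation needs $\Omega(n^{1+\eps})$ non-adaptive queries whenever $\eps,\delta>0$ satisfy
\begin{equation}\label{eq:shah}
n^{2\eps+3\delta}\log^3 n=o(n).
\end{equation}
We know of no other proof of this theorem. Much of the argument in~\cite{Sha26} deals with the padding edges, which are there only to make the important edges hard to find. This suggests the following question.
\begin{quote}
\emph{Can the padding be chosen so that it needs no analysis of its own?}
\end{quote}

\subsection{Our Contributions}

We show that it can, and obtain the following theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:lb}
Let $1\le\alpha\le\sqrt{n}/11$. A randomized non-adaptive algorithm that outputs an $\alpha$-approximation to the maximum matching size of every $n$-vertex graph with probability at least $2/3$ must make $\Omega((n/\alpha)^{3/2})$ adjacency list queries. This holds even for simple bipartite graphs whose bipartition and vertex degrees are known in advance.
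\end{restatable}

Condition~\eqref{eq:shah} implies $2\eps+3\delta<1$. Hence $\alpha=n^\delta$ is in the range of Theorem~\ref{thm:lb} for large $n$, and $(n/\alpha)^{3/2}\ge n^{1+\eps}$. So Theorem~\ref{thm:lb} contains the main theorem of~\cite{Sha26}. In particular, an $n^{1/3-\gamma}$-approximation needs $\Omega(n^{1+3\gamma/2})$ queries, and a polylogarithmic approximation needs $\widetilde{\Omega}(n^{3/2})$. The hard instance of~\cite{Sha26} has parallel edges, and that paper anticipates that they are unnecessary. Theorem~\ref{thm:lb} confirms this.

\paragraph{Extension to the Tree Probe Model.}
Shah also proves the lower bound in the model of Azarmehr, Behnezhad, Ghafari, and Sudan~\cite{ABGS25}, where the queries follow a tree fixed in advance. We recover this result as well. The proof of Theorem~\ref{thm:lb} does not use it.

\begin{restatable}{theorem}{treethm}\label{thm:tree}
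Let $1\le\alpha\le n^{1/3}$. In the non-adaptive tree probe model, a randomized algorithm that outputs an $\alpha$-approximation to the maximum matching size with probability at least $2/3$ must make $\Omega((n/\alpha)^{3/2})$ probes. This holds even for simple bipartite graphs, and even if many trees are allowed.
\end{restatable}

By K\H{o}nig's theorem, both results also apply to the minimum vertex cover size.

\subsection{Technical Overview}

\paragraph{Graph Construction.}
Let $k\approx\alpha$ and $t\approx n/\alpha$. Start with a complete bipartite graph between $\Theta(kt)$ core vertices and $t$ dummy vertices. View its edges as the cells of a table with one row per core vertex and one column per dummy vertex. Choose $k$ columns at random, and overwrite about a $1/k$ fraction of the cells in each by a matching between core vertices. In the yes case these matchings contain a matching of size $kt$. In the no case they are covered by $O(t)$ vertices. The other columns are untouched and carry no information.

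\paragraph{Avoiding Collisions.}
Out of $q$ queries, about $s=qk/t$ fall in the chosen columns, and about $s/k$ of those read an overwritten cell. The core is randomly labeled, so the matching edge in such a cell runs into a row or an edge seen by another of the $s$ queries with probability $O(s/(kt))$. The expected number of collisions is therefore about $s^2/(k^2t)=q^2/t^3$.

\paragraph{Coupling Argument.}
Reveal the hidden identity of every row that is queried in a chosen column. If there is no collision, each observed matching edge ends at a new, uniformly random row. This is equally true in the yes and no cases, so the algorithm cannot tell them apart.

\subsection{Related Work}

\paragraph{Comparison with \cite{Sha26}.}
We take from Shah the shape of the core, with a small set $A$ and groups $B_j$ that are matched either internally or across. We also take the insight that the observed core edges form disjoint stars whose leaves cannot be classified. What we change is the padding and the analysis.

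In~\cite{Sha26} the dummy edges and all list orders are random, so every dummy answer leaks a little information. Controlling the leak takes concentration bounds on degrees, in-degrees and neighborhood overlaps, a dyadic count of heavily queried leaves, and an estimate of the ratio between two counts of completions of the adjacency lists. Here an answer is either independent of the labeling or tied to a single row in one of the chosen columns. None of those steps is needed, and the two conditional distributions that we compare are exactly equal.

\paragraph{Other Related Work.}
Hiding a matching behind a few high-degree dummy vertices goes back to Parnas and Ron~\cite{PR07}. Raskhodnikova and Smith~\cite{RS06} used random relabeling and a birthday bound against non-adaptive testers of bounded-degree graphs. Overwriting selected list positions while keeping the others fixed is a familiar device in query lower bounds; see Eden and Rosenbaum~\cite{ER18}.

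\section{Preliminaries}

\paragraph{Graph Notation and Terminology.}
We write $[t]=\{1,\dots,t\}$, and $\mu(G)$ for the maximum matching size of $G$. An \textbf{$\alpha$-approximation} is a number in $[\mu(G)/\alpha,\,\mu(G)]$. If a matching $M$ covers $v$, then $M(v)$ is the partner of $v$.

\paragraph{Query Model.}
The input is a graph with an ordered adjacency list for each vertex. A query asks for the degree of a vertex or for the $i$-th entry of its list, and returns $\perp$ if there is no such entry. An algorithm is \textbf{non-adaptive} if its queries depend only on its random coins.

\paragraph{Double Cover.}
The \textbf{bipartite double cover} of $G=(V,E)$ has vertex set $V\times\{0,1\}$. The $i$-th neighbor of $(v,c)$ is $(u,1-c)$, where $u$ is the $i$-th neighbor of $v$ in $G$. It is simple if $G$ is, and a query to it can be answered with one query to $G$. A matching or vertex cover of $G$ lifts to one of twice the size.

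\section{The Lower Bound}\label{sec:lb}

This section and the next prove our main result.
\mainthm*

\subsection{The Hard Instance Construction}

Fix integers $1\le k\le t$ and let $N=2t(k+1)$. We define two distributions $\dyes$ and $\dno$.

\textbf{The vertex set:} There are $N$ \textbf{core} vertices $C=\{x_1,\dots,x_N\}$, $t$ \textbf{dummy} vertices $D=\{d_1,\dots,d_t\}$, and a set $F$ of $4t$ \textbf{filler} vertices. The algorithm knows these sets.

\textbf{The roles:} Choose a uniformly random $k$-element set $J\subseteq[t]$. Let $A=\{a_z: z\in\mathbb{Z}_{2t}\}$ and, for $j\in J$, let $B_j=\{b_{j,z}: z\in\mathbb{Z}_{2t}\}$. These $N$ distinct symbols are the \textbf{roles}. Choose a uniformly random bijection $\pi$ from $C$ to the roles. This is all the randomness we use.

\textbf{The matchings:} For each $j\in J$ we define a perfect matching $M_j$ of $A\cup B_j$.
\begin{itemize}
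\item In $\dyes$, it pairs $a_z$ with $a_{z'}$, and $b_{j,z}$ with $b_{j,z'}$, whenever $z+z'\equiv 2j-1 \pmod{2t}$.
\item In $\dno$, it pairs $a_z$ with $b_{j,z}$ for every $z$.
\end{itemize}
The residues $2j-1$ are odd and distinct. So in both cases no role is paired with itself, and the $k$ matchings are edge-disjoint. We also fix bijections $\phi_j:A\cup B_j\to F$, the same in both cases.

\textbf{The adjacency lists:} Every filler vertex lists the vertices $d_j$, $j\in J$, in increasing order. The remaining list entries are grouped into cells. The \textbf{cell} $(x_i,j)\in C\times[t]$ consists of the $j$-th entry of the list of $x_i$ and the $i$-th entry of the list of $d_j$. A cell $(x,j)$ is \textbf{special} if $j\in J$. It is \textbf{active} if it is special and $\pi(x)\in A\cup B_j$. Its two entries are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
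\hline
Cell $(x,j)$ & Entry in the list of $x$ & Entry in the list of $d_j$\\
\hline
not active & $d_j$ & $x$\\
active & $\pi^{-1}\big(M_j(\pi(x))\big)$ & $\phi_j(\pi(x))$\\
\hline
\end{tabular}
\end{center}
Given $J$, each special cell is active with probability $4t/N\le 2/k$.

\subsection{Properties of the Hard Instance}

\begin{observation}\label{obs:graph}
The lists describe a simple graph in which core, dummy and filler vertices have degrees $t$, $N$ and $k$, respectively. In $\dyes$ it has a matching of size $kt$. In $\dno$ it has a vertex cover of size $3t$.
\end{observation}
\begin{proof}
The vertices $x$ and $d_j$ list each other if $(x,j)$ is not active, and neither lists the other if it is. If the $j$-th entry of $x$ is a core vertex $y$, then the $j$-th entry of $y$ is $x$. For $j\in J$, the vertex $d_j$ lists each filler exactly once. No list repeats a vertex, since the matchings $M_j$ are edge-disjoint. The degrees are the lengths of the lists.

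In $\dyes$, each of the $k$ disjoint sets $\pi^{-1}(B_j)$ contains a matching of size $t$. In $\dno$, every edge has an endpoint in $D\cup\pi^{-1}(A)$.
\end{proof}

The main lemma says that few queries cannot separate the two distributions.

\begin{lemma}\label{lem:main}
Let $\Alg$ be a randomized algorithm that makes at most $q$ non-adaptive queries, receives the answers together with $J$, and then accepts or rejects. Its acceptance probabilities on $\dyes$ and $\dno$ differ by at most $2q/t^{3/2}$.
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Set $k=\lfloor3\alpha\rfloor+1\le4\alpha$ and $t=\lfloor n/(30\alpha)\rfloor$. Since $n\ge121\alpha^2$, we have $k\le t$. The hard instance has $(2k+7)t\le15\alpha t\le n/2$ vertices. Take its double cover and add isolated vertices to reach $n$. The result is a simple bipartite graph whose bipartition and degrees are the same for all instances.

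By Observation~\ref{obs:graph}, its matching size is at least $2kt>6\alpha t$ in the yes case and at most $6t$ in the no case. Run the approximation algorithm on it, and accept if the estimate exceeds $6t$. This accepts with probability at least $2/3$ on $\dyes$ and at most $1/3$ on $\dno$. If the algorithm makes $q$ queries, Lemma~\ref{lem:main} gives $q\ge t^{3/2}/6=\Omega((n/\alpha)^{3/2})$.
\end{proof}

Since the degrees are fixed, this reduction can also shuffle every list before passing the queries on. So the theorem holds for randomly ordered lists too.

\subsection{Limitations of the Algorithm}\label{sec:limits}

Fix $J$ and a set $Q$ of $s$ special cells. Let $Y$ be the set of core vertices $x$ such that $(x,j)\in Q$ for some $j$. The \textbf{target} of an active cell $(x,j)$ is the role $M_j(\pi(x))$. We say that $\pi$ is \textbf{clean} if the active cells of $Q$ have distinct targets and none of these targets lies in $\pi(Y)$. This notion depends on whether we use the yes or the no matchings. In either case it depends on $\pi$ only through the restriction $\pi|_Y$.

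\begin{claim}\label{clm:clean}
In each of the two cases, $\pi$ fails to be clean with probability at most $2s^2/(k^2t)$.
\end{claim}
\begin{proof}
If $\pi$ is not clean, there are distinct cells $(x,i),(y,j)\in Q$ such that $(x,i)$ is active and its target $w$ is either $\pi(y)$ or the target of $(y,j)$. Here $x\ne y$, because the matchings have no loops and are edge-disjoint.

Fix such an ordered pair of cells with $x\neq y$. The cell $(x,i)$ is active with probability at most $2/k$. Given $\pi(x)$, the role $w$ is fixed and $\pi(y)$ is uniform over $N-1\ge2kt$ roles. At most two of these are bad, namely $w$ and, if it is defined, $M_j(w)$. So the pair causes a failure with probability at most $\frac{2}{k}\cdot\frac{2}{2kt}$. A union bound over the at most $s^2$ pairs finishes the proof.
\end{proof}

\section{The Coupling Argument}\label{sec:coupling}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
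By averaging, we may fix the coins of $\Alg$, and hence its queries. Use the same $J$ in both cases. Let $Q$ be the set of special cells that contain a queried entry, and let $s=|Q|$. Each query reads at most one cell, and each cell is special with probability $k/t$. Therefore
\begin{equation}\label{eq:s}
\mathbb{E}_J[s]\le qk/t.
\end{equation}
Condition on $J$. Every query that does not read a cell of $Q$ now has a fixed answer, the same in both cases.

Define $Y$ as in Section~\ref{sec:limits}, and use the same restriction $\pi|_Y$ in both cases. It determines which cells of $Q$ are active. By the table, it also determines all entries of the cells of $Q$, identically in both cases, except for the entry $\pi^{-1}(\text{target})$ of each active cell.

Given $\pi|_Y$, the rest of $\pi$ is a uniformly random bijection from $C\setminus Y$ to the roles outside $\pi(Y)$. So if $\pi$ is clean, the undetermined entries, listed cell by cell, form a \emph{uniformly random tuple of distinct vertices of $C\setminus Y$}. This description does not depend on the case. Thus, whenever $\pi|_Y$ is clean in both cases, we can use the same tuple in both, and $\Alg$ receives identical answers.

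By Claim~\ref{clm:clean}, the probability given $J$ that the answers differ is at most
\[
\min\Big\{1,\ \frac{4s^2}{k^2t}\Big\}\le\frac{2s}{k\sqrt{t}},
\]
where we used $\min\{1,z^2\}\le z$ for $z\ge0$. Averaging over $J$ with~\eqref{eq:s} gives $2q/t^{3/2}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:lb}.

\section{Non-Adaptive Tree Probe Model}\label{sec:tree}

In this model the algorithm commits to a rooted forest with $q$ non-root nodes, called \textbf{probes}. It names a vertex of the graph for each root, and a positive integer \textbf{index} $\ind(w)$ for each probe $w$. A root \textbf{lands} on its named vertex. A probe $w$ lands on the $\ind(w)$-th neighbor of the vertex on which its parent lands, or on $\perp$ if there is none. Afterwards the algorithm learns where every node landed, along with all degrees.

\treethm*

We make one change to the hard instance $G$. Let $G^+$ be obtained by giving every filler the list $(d_1,\dots,d_t)$, and appending $F$ in a fixed order to the list of each $d_j$ with $j\notin J$. All new edges meet $D$, so the matching and cover bounds of Observation~\ref{obs:graph} still hold. The new entries and all degrees are determined by $J$.

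Give index $i$ to a root at $x_i$ or $d_i$, and index $1$ to a root at a filler. Call a probe a \textbf{core step} if both it and its parent land in $C$. The index of a core step lies in $J$. In $G^+$, the vertex $d_i$ appears only in position $i$ of a list, and $x_i$ appears only in position $i$ of a dummy's list. Hence:
\begin{itemize}
\item[($*$)] A node $p$ that lands in $D$ lands on $d_{\ind(p)}$. A node $p$ that lands in $C$ and is not a core step lands on $x_{\ind(p)}$.
\end{itemize}
Call a probe $w$ \textbf{bad} if its parent $p$ is a core step and $\ind(w)\in J\setminus\{\ind(p)\}$.

\begin{claim}\label{clm:simulate}
If no probe is bad, the outcome of the probes on $G^+$ can be computed from $J$ and the answers to at most $2q$ non-adaptive queries to $G$.
\end{claim}
\begin{proof}
For each probe $w$ with parent $p$, query entry $\ind(w)$ of $x_{\ind(p)}$ and of $d_{\ind(p)}$, where these vertices exist. Now work down the forest. If $p$ is not a core step, then by ($*$) these answers and $J$ determine where $w$ lands. If $p$ is a core step and $w$ is not bad, there are two possibilities. If $\ind(w)\notin J$, then $w$ lands on $d_{\ind(w)}$, or on $\perp$ when $\ind(w)>t$. If $\ind(w)=\ind(p)$, then $w$ returns to the vertex on which the parent of $p$ landed.
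\end{proof}

\begin{claim}\label{clm:bad}
In each of the two cases, some probe is bad with probability at most $4qk/t^2$.
\end{claim}
\begin{proof}
Suppose that $w$ is a bad probe with no bad proper ancestor. Let $p$ be its parent, and let $i=\ind(p)$ and $j=\ind(w)$. These are distinct elements of $J$. Let $r$ be the nearest ancestor of $p$ that is not a core step. The nodes after $r$ on the path to $p$ are core steps and are not bad, so they all have index $i$. By ($*$), $r$ lands on $x_{\ind(r)}$, and so the cell $(x_{\ind(r)},i)$ is active. Moreover, $\ind(r)$ is either $i$ or the last index different from $i$ on the path from the root to $p$.

For a fixed $w$, the forest alone thus determines $i$, $j$, and at most two cells in column $i$, one of which must be active. Both $i$ and $j$ lie in $J$ with probability at most $(k/t)^2$. Given $J$, one of the two cells is active with probability at most $4/k$. Take a union bound over the $q$ probes.
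\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We may assume that $n$ is large. Choose $k$ and $t$ as in the proof of Theorem~\ref{thm:lb}, and run the algorithm on the double cover of $G^+$, padded with isolated vertices. Probes in the double cover project to probes in $G^+$, and the side on which a node lands is determined by its root and its depth. As before, comparing the estimate with $6t$ gives acceptance probabilities that differ by at least $1/3$.

The simulation of Claim~\ref{clm:simulate} is correct unless a probe is bad. Lemma~\ref{lem:main} and Claim~\ref{clm:bad} therefore give
\[
\frac13\le\frac{4q}{t^{3/2}}+\frac{8qk}{t^2}.
\]
Since $\alpha\le n^{1/3}$, we have $k=O(\sqrt{t})$. Hence $q=\Omega(t^{3/2})=\Omega((n/\alpha)^{3/2})$.
\end{proof}

\section{Open Problems}

Our proof does not change the exponent in~\cite{Sha26}, and two questions raised there remain.
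\begin{enumerate}
\item \textbf{The Right Exponent.} What is the best approximation factor achievable with $\widetilde{O}(n)$ non-adaptive queries? Relatedly, does a constant-factor approximation need $n^{2-o(1)}$ of them?
\item \textbf{Few Rounds of Adaptivity.} Our argument needs the queries to be fixed before $J$ is known, and reading a single filler's list reveals $J$. What lower bounds hold for two or more rounds of queries?
\end{enumerate}

\end{document}
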